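\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quasihomogeneity and logarithmic cohomology]{Quasihomogeneity and logarithmic cohomology:\\ a short proof of a theorem of Granger and Schulze}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granger and Schulze showed that an isolated hypersurface singularity is quasihomogeneous exactly when the first logarithmic differential is injective on top local cohomology.
We derive this from textbook facts and linear algebra on one jet space, using neither Saito's quasihomogeneity criterion nor the formal structure theorem for logarithmic vector fields.
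\end{abstract}

\maketitle

\section{Statement of the result}

Let $D\subseteq(\C^n,0)$ be a hypersurface germ whose only singular point is the origin.
We write $\m$ for the maximal ideal of $\O=\C\{x_1,\dots,x_n\}$ and $\Der=\bigoplus_i\O\partial_i$ for the module of holomorphic vector fields, and we fix a reduced equation $f\in\m^2$ of $D$.
Given $w\in\C^n$, a polynomial is \emph{$w$-homogeneous of degree $\lambda$} if all its monomials $x^\alpha$ satisfy $\alpha\cdot w=\lambda$.
The germ $D$ is \emph{quasihomogeneous} if, in suitable coordinates, it has a $w$-homogeneous equation with all $w_i$ positive and rational.

A meromorphic $1$-form $\omega$ is logarithmic along $D$ if $f\omega$ and $fd\omega$ are holomorphic.
These forms make up a finitely generated $\O$-module $\Omega^1(\log D)$, and contraction identifies its dual with
\[
\Der(-\log D)=\{\delta\in\Der\mid\delta(f)\in\O f\},
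\]
see \cite[Lem.~1.6]{Sai80}.
Passing to local cohomology at the origin, the exterior derivative $d\colon\O\to\Omega^1(\log D)$ gives a $\C$-linear map
\[
d_1\colon H^n_0(\O)\longrightarrow H^n_0(\Omega^1(\log D))
\]
which does not depend on coordinates.
The purpose of this note is a simpler proof of the following result of M.~Granger and M.~Schulze \cite[Thm.~1]{GS06b}.

\begin{thm}\label{main}
The map $d_1$ is injective precisely when $D$ is quasihomogeneous.
\end{thm}

The argument runs as follows.
The kernel of $d_1$ consists of the classes killed by all logarithmic vector fields.
If $D$ is quasihomogeneous, the Euler field kills no nonzero class.
Conversely, if the kernel is zero, some logarithmic vector field has nonzero trace, and its generalized eigenspaces on a jet space yield a quasihomogeneous equation.

\section{Relation to earlier proofs}

The map $d_1$ arises when one asks whether logarithmic forms compute the cohomology of the complement of a divisor.
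In this context Theorem~\ref{main} was first obtained for plane curves \cite[Thm.~3.5]{CMNC02}.

The only proof in all dimensions known to us is that of \cite{GS06b}.
It quotes the injectivity in the quasihomogeneous case from M.~Holland and D.~Mond \cite[Cor.~1.8]{HM98}, and it treats a non-quasihomogeneous $D$ in three steps.
First, K.~Saito's criterion \cite{Sai71} gives $f\notin\langle\partial_1f,\dots,\partial_nf\rangle$.
Next, the formal structure theorem \cite[Thm.~5.4]{GS06a}, the Koszul relations and the splitting lemma show that all logarithmic vector fields have trace zero.
Finally, a presentation of $\Omega^1(\log D)$ from \cite{HM98}, a diagram chase and an extension lemma proved with residues put the class of $1/(x_1\cdots x_n)$ into $\ker d_1$.

Schulze \cite[Props.~4, 5]{Sch10} later gave another proof of the second step, by reducing it to a nilpotency statement for $f\in\m^3$.
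That statement was recently reproved by J.~Liu and X.~Zhang \cite[Sect.~6]{LZ26}.
Both arguments again depend on the formal structure theorem and on Saito's criterion.

We keep the test class $1/(x_1\cdots x_n)$ and its relation to the trace from \cite{GS06a,GS06b}, and the reduction to order three from \cite{Sch10}.
The simplification lies in two places.
The third step above and the appeal to \cite[Cor.~1.8]{HM98} are both replaced by Lemma~\ref{kernel}, a standard instance of local duality.
The first two steps are merged into one: instead of normalizing all logarithmic vector fields formally and then invoking Saito's criterion, we take a single field at a single finite order and read off the quasihomogeneous equation.

The tools for this are classical.
Lemma~\ref{grading} is a truncated form of the Poincar\'e--Dulac decomposition used in \cite[\S3]{Sai71}; see also \cite{SW80} for the Jordan decomposition of derivations.
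Lemma~\ref{weights} is a version of Saito's estimates for weights and rests on his observation about monomials $x_i^mx_j$ \cite[Cor.~1.6]{Sai71}, which also enters \cite[Prop.~4]{Sch10}.
We prove both lemmas in full.
Saito's criterion is then a by-product, namely the case $a=1$ of Lemma~\ref{criterion}.

\section{Proof of the theorem}

As in \cite{GS06b}, we work with the module
\[
H:=H^n_0(\O)=\O\Bigl[\frac1{x_1\cdots x_n}\Bigr]\Big/\sum_{i=1}^n\O\Bigl[\frac1{x_1\cdots\widehat{x_i}\cdots x_n}\Bigr]
=\bigoplus_{\alpha\in\Z_{>0}^n}\C\,[x^{-\alpha}],
\]
on which vector fields act by differentiation.
One has $H^n_0(M)=M\otimes_\O H$ for any $\O$-module $M$, and $d_1(h)=\sum_idx_i\otimes\partial_i(h)$.

Recall that a germ $g\in\m^2$ defines an isolated singularity if and only if it has an isolated critical point \cite[Sect.~I.2.1]{GLS07}.
In particular, the latter property survives multiplication by a unit.
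Beyond this we need three textbook facts.
\begin{enumerate}
\item[(A)] The $\O$-module $H$ is injective \cite[Sect.~3.5]{BH93}.
\item[(B)] \emph{Finite determinacy} \cite[Cor.~I.2.24]{GLS07}.
If $g\in\m^2$ has an isolated critical point, there is an $N\ge2$ such that every element of $g+\m^N$ is mapped to $g$ by an automorphism of $\O$.
\item[(C)] \emph{Splitting lemma} \cite[Thm.~I.2.47]{GLS07}.
In suitable coordinates, one has $f=g(x_1,\dots,x_r)+x_{r+1}^2+\dots+x_n^2$ with $0\le r\le n$ and $g\in\m^3$.
\end{enumerate}

\begin{lem}\label{kernel}
$\ker d_1=\{h\in H\mid\delta(h)=0\text{ for all }\delta\in\Der(-\log D)\}$.
\end{lem}

\begin{proof}
For a finitely generated $\O$-module $M$, the natural map
\[
M\otimes_\O H\to\Hom_\O(\Hom_\O(M,\O),H),\qquad m\otimes h\mapsto(\varphi\mapsto\varphi(m)h),
\]
is bijective.
Indeed, this is clear for free $M$, and by (A) both sides are right exact in $M$.
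For $M=\Omega^1(\log D)$, it sends $d_1(h)$ to the homomorphism $\delta\mapsto\sum_i\delta(x_i)\partial_i(h)=\delta(h)$ on $\Der(-\log D)$.
\end{proof}

The flow of a field $\delta\in\Der(-\log D)$ preserves $D$ and therefore fixes its unique singular point.
Thus $\delta\in\m\Der$, and $\delta$ acts on $\m/\m^2$ with trace
\[
\tr\delta=\sum_{i=1}^n\partial_i(\delta(x_i))(0).
\]
The class $e:=[1/(x_1\cdots x_n)]\ne0$ is killed by every $b\in\m$.
Differentiating $be=0$ gives $b\,\partial_i(e)=-\partial_i(b)(0)\,e$, and hence
\begin{equation}\label{trace}
\delta(e)=-(\tr\delta)\,e.
\end{equation}

It remains to get from a nonzero trace to a quasihomogeneous equation.
The next two lemmas hold in any positive number of variables.

\begin{lem}\label{grading}
Let $g\in\m^2$ have an isolated critical point, and let $\delta(g)=ag$ with $\delta\in\m\Der$ and $a\in\O$.
Let $w=(w_1,\dots,w_n)$ be the eigenvalues of $\delta$ on $\m/\m^2$.
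Then, in suitable coordinates, $g$ is a unit times a $w$-homogeneous polynomial of degree $a(0)$.
\end{lem}

\begin{proof}
Take $N$ as in (B), and split the finite-dimensional algebra $R=\O/\m^N$ into the generalized eigenspaces $R_\lambda$ of $\delta$.
By the Leibniz rule, $R_\lambda R_\nu\subseteq R_{\lambda+\nu}$.
The $\delta$-stable subspace $\m/\m^N$ is spanned by generalized eigenvectors, so we can choose coordinates such that the class of $x_i$ lies in $R_{w_i}$.
The monomials $x^\alpha$ with $|\alpha|<N$ form a basis of $R$, and $x^\alpha\in R_{\alpha\cdot w}$.
Therefore $R_\lambda$ consists of classes of $w$-homogeneous polynomials of degree $\lambda$.

The projection of $R$ onto $R_{a(0)}$ has the form $P(\delta)$ for some $P\in\C[t]$ with $P(a(0))=1$.
Since $\delta$ acts on $\O g/\m g$ as the scalar $a(0)$, we have $P(\delta)(g)=ug$ with $u(0)=1$.
So $ug$ is congruent modulo $\m^N$ to a $w$-homogeneous polynomial $p$ of degree $a(0)$.
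Now apply (B) to $u^{-1}p\in g+\m^N$.
\end{proof}

\begin{lem}\label{weights}
Let $p\in\m^3$ be a polynomial with an isolated critical point at the origin.
If $p$ is $w$-homogeneous for some $w\in\C^n\smallsetminus\{0\}$, then it is so for some $w\in\Q_{>0}^n$.
\end{lem}

\begin{proof}
Apply a $\Q$-linear map $\C\to\Q$ sending some $w_i$ to $1$ to the weights and to the degree $\lambda$ of $p$.
After renumbering, we may thus assume that $w_1\le\dots\le w_n$ are rational and $w_n>0$.
For each $i$, some $\partial_j(p)$ does not vanish identically on the $x_i$-axis.
So $p$ contains a monomial $x_i^mx_j$, possibly with $j=i$, and $m\ge2$ because $p\in\m^3$.
If $w_1\le0$, the cases $i=n$ and $i=1$ give
\[
2w_n+w_1\le\lambda\le2w_1+w_n.
\]
This forces $w_n\le w_1\le0$, a contradiction.
\end{proof}

\begin{lem}\label{criterion}
Let $\delta(f)=af$ with $\delta\in\Der$ and $a\in\O$.
If $\tr\delta\ne0$ or $a(0)\ne0$, then $D$ is quasihomogeneous.
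\end{lem}

\begin{proof}
Write $f=g+x_{r+1}^2+\dots+x_n^2$ as in (C).
We may assume that $r\ge1$, and then $g\in\C\{x_1,\dots,x_r\}$ has an isolated critical point.
Consider the equation
\[
\sum_{i\le r}\delta(x_i)\,\partial_i(g)+2\sum_{i>r}\delta(x_i)\,x_i=af.
\]
Setting $x_{r+1}=\dots=x_n=0$ turns it into $\delta'(g)=a'g$, where $\delta'$ and $a'$ are the restrictions of $\sum_{i\le r}\delta(x_i)\partial_i$ and $a$.
Comparing the coefficients of $x_i^2$ gives $2\,\partial_i(\delta(x_i))(0)=a(0)$ for $i>r$.
Hence the eigenvalues $w=(w_1,\dots,w_r)$ of the linear part of $\delta'$ satisfy
\begin{equation}\label{split}
\tr\delta=w_1+\dots+w_r+\frac{n-r}2\,a(0).
\end{equation}

By Lemma~\ref{grading}, a change of $x_1,\dots,x_r$ achieves $g=up$, where $u$ is a unit and $p\ne0$ is $w$-homogeneous of degree $a(0)$.
If $w$ were zero, this degree would be zero, and so would $\tr\delta$ by \eqref{split}.
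Thus $w\ne0$, and by Lemma~\ref{weights} the polynomial $p$ is homogeneous of some degree $\lambda>0$ for positive rational weights.
For $i>r$, replace the coordinate $x_i$ by $y_i=x_i/\sqrt u$ and give it the weight $\lambda/2$.
Then $f/u=p+y_{r+1}^2+\dots+y_n^2$ is an equation of $D$ of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $D$ have a $w$-homogeneous equation with all $w_i>0$.
The field $\chi=\sum_iw_ix_i\partial_i$ is logarithmic and multiplies each basis element $[x^{-\alpha}]$ of $H$ by $-\alpha\cdot w\ne0$.
So $\ker d_1=0$ by Lemma~\ref{kernel}.

If $D$ is not quasihomogeneous, then $\tr\delta=0$ for all $\delta\in\Der(-\log D)$ by Lemma~\ref{criterion}.
By \eqref{trace} and Lemma~\ref{kernel}, the nonzero class $e$ lies in $\ker d_1$.
\end{proof}

\end{document}
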